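\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prb]{revtex4-2}

\usepackage{bm}
\usepackage{braket}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exact Wilson Line Count and Maximal Number of Edge States of One-Dimensional Multiband Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In nearest-neighbor chains, the edge states can be counted by unwrapping the Wilson line in a gauge where one component of each Bloch vector is real. With longer-range hopping this prescription can fail, even in the presence of chiral symmetry. In this work, we construct a gauge that works for every Hermitian chain with finite-range hopping. It is fixed by the Wiener--Hopf factor of the Bloch Hamiltonian at a reference energy. We prove that the unwrapped Wilson line in this gauge gives the boundary charge, including its integer part, and hence the exact number of edge states in any energy window of any gap. No symmetry is needed. We then use this invariant to prove that a chain with $n$ bands and hopping over $R$ unit cells has at most $\lfloor (n-\frac12)R\rfloor$ edge states per gap and per boundary, and we construct models that reach this number for every $n\ge2$, every $R$ and every gap. In particular, a two-band chain can have $\lfloor 3R/2\rfloor$ edge states on one boundary, although its chiral counterpart has at most $R$. We also identify, for each edge state, a class of disorder that leaves it unchanged.
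\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The bulk-boundary correspondence predicts edge states from the Bloch Hamiltonian. For chiral chains, such as the Su--Schrieffer--Heeger (SSH) model, the winding number gives the difference between the numbers of zero-energy edge states on the two sublattices \cite{ryu,thiang,alase}. It carries no information about edge states at other energies. The Zak phase \cite{zak} needs no symmetry and determines the boundary charge \cite{vks,rhim17}, but only modulo an integer, and the edge states are contained in precisely this integer.

The integer can sometimes be recovered by fixing the gauge. Moola, Mckenna and Hilke \cite{mmh} unwrapped the Wilson line in the gauge where the last component of each Bloch vector is real. They found that it counts all edge states of the four-band SSH$_4$ chain and, up to a sign, of two-band chiral chains with long-range hopping. They proposed to use it also for models that have both many bands and long-range hopping. For nearest-neighbor chains with one orbital per site, Pletyukhov \emph{et al.} \cite{plet} had shown that the same gauge removes the integer ambiguity of the boundary charge, and they left the choice of gauge for multichannel chains as an open question. Related sublattice invariants appear in Refs.~\cite{anast,lee}.

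Less is known when several bonds cross the boundary, because an edge state is then a superposition of several evanescent Bloch waves. Iakoub \emph{et al.} \cite{iakoub} recently counted edge states through the zeros of Bloch vectors when a single boundary condition suffices. For longer-range hopping they obtained a lower bound on the number of states protected by chiral symmetry. Edge states of a given model can also be found from boundary equations \cite{dwivedi,genbloch} or Green functions \cite{rhim18}, and M\"uller \emph{et al.} \cite{muller} expressed changes of the boundary charge of multichannel chains as winding numbers in complex frequency. These methods do not provide a gauge for the Wilson line.

Here we obtain two results for arbitrary Hermitian chains with $n$ bands and hopping over at most $R$ cells. The first is a gauge, depending on a reference energy $E$, in which the unwrapped Wilson line $\gamma(E)$ satisfies
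\begin{equation}
N(E_1,E_2)=\tfrac12\left[\gamma(E_1)-\gamma(E_2)\right].
\label{eq:count}
\end{equation}
The left side is the number of edge states of a semi-infinite chain between two energies $E_1<E_2$ of the same gap. The second is the exact maximum of the number of edge states in a gap,
\begin{equation}
N_{\max}(n,R)=\left\lfloor\left(n-\tfrac12\right)R\right\rfloor ,
\label{eq:max}
\end{equation}
for all $n\ge2$ and $R\ge1$, whatever the number of bands below the gap. For comparison, deleting $R$ cells cuts the infinite chain in two, so eigenvalue interlacing gives the elementary bound $nR$, while the chiral winding number is at most $nR/2$ in modulus. The value $N_{\max}(2,1)=1$ is familiar from Dirac models \cite{mong}. To our knowledge, the general maximum was not known.

\section{\label{sec:inv}Topological Invariants}

\subsection{Zak Phase and Boundary Charge}

We consider a chain with $n$ orbitals per cell and hopping matrices $\braket{x|H|y}=h_{x-y}$, where $h_{-l}=h_l^\dagger$ and $h_l=0$ for $|l|>R$. With $z=e^{-ik}$, the Bloch Hamiltonian is
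\begin{equation}
H(z)=\sum_{l=-R}^{R}h_lz^l .
\end{equation}
The semi-infinite chain is obtained by keeping the cells $x\ge0$. Its states $\psi(z)=\sum_{x\ge0}\psi_xz^x$ form the Hardy space $\mathcal H_n$. The opposite boundary is described by $z\to1/z$.

Let $P_+$ remove the negative powers of $z$. For a matrix function $F=\sum_lF_lz^l$ on the unit circle, we define $T_F=P_+F$ and $\Gamma_F=(1-P_+)F$ on the Hardy space. The Hamiltonian of the semi-infinite chain is $T=T_H$. We use two standard properties of these Toeplitz operators \cite{bs}. The first is
\begin{equation}
\begin{split}
T_{F^\dagger F'}-T_F^\dagger T_{F'}&=\Gamma_F^\dagger\Gamma_{F'},\\
\Tr\Gamma_F^\dagger\Gamma_F&=\sum_{l<0}|l|\tr F_l^\dagger F_l .
\end{split}
\label{eq:hankel}
\end{equation}
The difference in the first line is thus trace class for smooth $F$ and $F'$, and it vanishes if either has no negative powers. The second is that, for a continuous and invertible $F$, the operator $T_F$ is Fredholm with
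\begin{equation}
\ind T_F=-\wind\det F ,
\label{eq:gk}
\end{equation}
where the winding number is taken counterclockwise in $z$.

We fix a bulk gap with $j$ bands below it, $1\le j\le n-1$. The bands on either side of the gap may overlap or cross each other. Since $T-E$ is Fredholm for $E$ in the gap, the spectrum of $T$ there consists of isolated eigenvalues of finite multiplicity. These are the edge states, and we count them with multiplicity. A \emph{reference energy} is an energy in the gap that is not one of these eigenvalues.

Let $U=\sum_lU_lz^l$ be a smooth $n\times j$ matrix function whose columns are an orthonormal basis of the lowest $j$ bands, and let $P=UU^\dagger$. The Zak phase is
\begin{equation}
Z=\int_{-\pi}^{\pi}i\tr U^\dagger\partial_kU\,dk=2\pi\sum_l l\tr U_l^\dagger U_l .
\label{eq:zak}
\end{equation}
If $\Pi$ projects on the spectrum of $T$ below a reference energy $E$, the boundary charge is
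\begin{equation}
Q(E)=\sum_{x\ge0}\left[\tr\braket{x|\Pi|x}-j\right]=\Tr(\Pi-T_P).
\label{eq:Q}
\end{equation}
This trace exists. Indeed, $\Gamma_H$ has rank at most $nR$, and by Eq.~\eqref{eq:hankel} so does $(\lambda-T)^{-1}-T_{(\lambda-H)^{-1}}$. Integrating over a contour around the spectrum below $E$ shows that $\Pi-T_P$ is trace class. By definition,
\begin{equation}
N(E_1,E_2)=Q(E_2)-Q(E_1).
\label{eq:NQ}
\end{equation}

\subsection{\label{sec:factor}Factorization of the Bloch Hamiltonian}

At every reference energy there is a factorization
\begin{equation}
H-E=W^\dagger JW=W_+^\dagger W_+-W_-^\dagger W_-
\label{eq:factor}
\end{equation}
on the unit circle. Here $J=\diag(1_{n-j},-1_j)$, and $W(z)$ is a matrix polynomial of degree at most $R$ with $\det W\ne0$ for $|z|\le1$. The blocks $W_+$ and $W_-$ contain its first $n-j$ and last $j$ rows. This is the classical Hermitian Wiener--Hopf factorization \cite{cg}. Symmetric factorizations of this type were applied to zero modes by Alase \emph{et al.} \cite{alase}. We recall the short derivation.

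Let $\Phi$ be the $n\times n$ matrix with columns in $\mathcal H_n$ that solves $(T-E)\Phi=1$. Then
\begin{equation}
(H-E)\Phi=\Psi^\dagger ,
\end{equation}
where $\Psi$ is a polynomial of degree at most $R$ with $\Psi(0)=1$. The function $\Psi\Phi=\Phi^\dagger(H-E)\Phi$ is Hermitian and has no negative powers, so it equals the constant $G=\Phi(0)$. If $Gv=0$, then $\Phi v/z$ belongs to $\mathcal H_n$ and is annihilated by $T-E$, which forces $\Phi v=0$ and $v=0$. Hence $G$ is invertible. The relations $\Psi\Phi=G$ inside the disk and $\Psi(H-E)^{-1}\Psi^\dagger=G$ on the circle show that $\Psi$ is invertible for $|z|\le1$, and that
\begin{equation}
H-E=\Psi^\dagger G^{-1}\Psi .
\label{eq:psi}
\end{equation}
By Sylvester's law of inertia, $G^{-1}=C^\dagger JC$ for a constant invertible $C$. We set $W=C\Psi$.

The factor can be computed from bulk data. Generically, $\det[H(z)-E]$ has $nR$ simple roots $z_a$ with $|z_a|>1$, with null vectors $u_a$. The linear equations $\Psi(z_a)u_a=0$ then give the coefficients of $\Psi$, and Eq.~\eqref{eq:psi} at $z=1$ gives $G$. The results below do not assume this generic situation.

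\subsection{\label{sec:gamma}Wilson Line Invariant, $\gamma(E)$}

The expectation value of $H(z)-E$ is negative on every nonzero vector in the span of the occupied bands. By Eq.~\eqref{eq:factor}, $W_-$ cannot annihilate such a vector. The determinant
\begin{equation}
D_E(k)=\det\left[W_-(z)U(z)\right]
\end{equation}
therefore never vanishes. Our gauge condition is that $D_E$ be real and positive. We define $\pi\gamma(E)$ as the unwrapped phase of the Wilson line in this gauge, with the normalization of Ref.~\cite{mmh}. In an arbitrary smooth gauge this reads
\begin{equation}
\gamma(E)=\frac{Z}{\pi}-2\wind D_E .
\label{eq:gamma}
\end{equation}
On a mesh $k_i$ running from $-\pi$ to $\pi$, it is the fine-mesh limit of
\begin{equation}
-\frac1\pi\sum_i\arg\left\{\det\left[U^\dagger(k_i)U(k_{i+1})\right]\frac{D_E(k_i)}{D_E(k_{i+1})}\right\}.
\end{equation}
Each term is unchanged by independent unitary rotations of the bases at the mesh points, so a smooth gauge never has to be constructed.

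We now prove that, for any factorization \eqref{eq:factor},
\begin{equation}
Q(E)=-\tfrac12\gamma(E).
\label{eq:charge}
\end{equation}
The idea is to compute in two ways the index of
\begin{equation}
S=\Pi T_U:\ \mathcal H_j\to\Ran\Pi ,
\end{equation}
which projects the Wannier functions of the cells $x\ge0$ on the occupied states of the semi-infinite chain.

The first computation uses the factorization. We have $T-E=T_W^\dagger JT_W$, and $T_W$ has the inverse $T_{W^{-1}}$. The operator $Y=T_{W_-}$ maps $\Ran\Pi$ bijectively onto $\mathcal H_j$. To see this, let $\delta>0$ be the distance from $E$ to the spectrum of $T$. For $\psi\in\Ran\Pi$,
\begin{equation}
\|Y\psi\|^2\ge-\braket{\psi|T-E|\psi}\ge\delta\|\psi\|^2 ,
\end{equation}
so the map is injective with closed image. Suppose that $\eta$ is orthogonal to this image, and set $\phi=T_W^{-1}(0,\eta)^{\mathsf T}$. Then $(T-E)\phi=-Y^\dagger\eta$ is orthogonal to $\Ran\Pi$, so $\Pi\phi=0$. This gives $0\le\braket{\phi|T-E|\phi}=-\|\eta\|^2$, and hence $\eta=0$.

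Since $\Pi-T_P$ is compact and $PU=U$, the operator $YS$ differs from $T_{W_-U}$ by a compact operator. Equation~\eqref{eq:gk} then yields
\begin{equation}
\ind S=-\wind D_E .
\label{eq:ind1}
\end{equation}

The second computation uses the trace formula $\ind S=\Tr(1-S^\dagger S)-\Tr(\Pi-SS^\dagger)$, which holds when both operators are trace class \cite{hormander}. The operator
\begin{equation}
K=\Pi-T_UT_U^\dagger=(\Pi-T_P)+\Gamma_{U^\dagger}^\dagger\Gamma_{U^\dagger}
\end{equation}
is trace class, and
\begin{equation}
\begin{split}
\Pi-SS^\dagger&=\Pi K\Pi ,\\
1-S^\dagger S&=\Gamma_U^\dagger\Gamma_U+T_U^\dagger(1-\Pi)T_U .
\end{split}
\end{equation}
The last term is positive and has the same finite trace as $(1-\Pi)T_UT_U^\dagger(1-\Pi)=-(1-\Pi)K(1-\Pi)$. Using Eqs.~\eqref{eq:hankel}, \eqref{eq:zak} and \eqref{eq:Q}, we find
\begin{equation}
\ind S=\Tr\Gamma_U^\dagger\Gamma_U-\Tr K=-Q(E)-\frac{Z}{2\pi}.
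\label{eq:ind2}
\end{equation}
Equations~\eqref{eq:ind1} and \eqref{eq:ind2} prove Eq.~\eqref{eq:charge}. Together with Eq.~\eqref{eq:NQ}, they give Eq.~\eqref{eq:count} for any two reference energies in the gap, or equivalently
\begin{equation}
N(E_1,E_2)=\wind\left(D_{E_2}/D_{E_1}\right).
\label{eq:ratio}
\end{equation}

Thus $\gamma(E)$ is a staircase that drops by 2 at each edge state. Its steps are always quantized, even when its value is not. With chiral symmetry, $Q(-E)=-Q(E)$, so that $\gamma(-E)=N(-E,E)$ for $E>0$ in the central gap. This counts the states on both sublattices with the same sign.

\subsection{\label{sec:bound}Upper Bound on the Number of Edge States}

We next prove that $N=N(E_1,E_2)$ is at most $(n-\frac12)R$. We first express $N$ as the number of zeros of a polynomial in the unit disk. Let $W_1$ and $W_2$ be the factors at $E_1$ and $E_2$, with determinants $w_1$ and $w_2$. The matrix
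\begin{equation}
\Theta=W_2W_1^{-1}=\begin{pmatrix}\Theta_{++}&\Theta_{+-}\\ \Theta_{-+}&\Theta_{--}\end{pmatrix}
\end{equation}
is analytic for $|z|\le1$.

On the circle, $\Omega=(W_{1+}U)(W_{1-}U)^{-1}$ has norm less than one, by Eq.~\eqref{eq:factor}. For $0\le t\le1$ and $v\ne0$, the expectation value of $H-E_1$ in the vector $W_1^{-1}(t\Omega v,v)^{\mathsf T}$ is therefore negative. So is that of $H-E_2$, and hence $W_{2-}$ does not annihilate this vector. It follows that $t\Theta_{-+}\Omega+\Theta_{--}$ is invertible for all such $t$. At $t=1$ its determinant is $D_{E_2}/D_{E_1}$, so Eq.~\eqref{eq:ratio} becomes
\begin{equation}
N=\wind\det\Theta_{--}.
\end{equation}

We now exchange the lower rows of the two factors, as in the Potapov--Ginzburg transform \cite{ad}, and define
\begin{equation}
M=\begin{pmatrix}W_{1+}\\W_{2-}\end{pmatrix},\qquad
\tilde M=\begin{pmatrix}W_{2+}\\W_{1-}\end{pmatrix}.
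\end{equation}
The matrices $MW_1^{-1}$ and $\tilde MW_1^{-1}$ are block triangular. The determinants of $M$ and $\tilde M$ are thus
\begin{equation}
m=w_1\det\Theta_{--},\qquad \tilde m=w_1\theta ,
\label{eq:m}
\end{equation}
where $\theta=\det\Theta_{++}$. Both are polynomials of degree at most $nR$, and $m$ has exactly $N$ zeros in the disk. Subtracting the two factorizations gives $M^\dagger M-\tilde M^\dagger\tilde M=E_2-E_1>0$, so that
\begin{equation}
|m|>|\tilde m|\qquad\text{for }|z|=1.
\label{eq:dominate}
\end{equation}

The remaining ingredient is that $H-E_1$ and $H-E_2$ have the same intercell hoppings. For a matrix polynomial $F$ of degree at most $R$, we write $F^\#(z)=z^RF(1/\bar z)^\dagger$. For a scalar polynomial of degree at most $nR$, we write $m^\#(z)=z^{nR}\,\overline{m(1/\bar z)}$, so that $\det F^\#=(\det F)^\#$. The symbol $\equiv$ denotes equality of Taylor series at $z=0$ up to terms of order $z^R$. From
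\begin{equation}
W_1^\#JW_1-W_2^\#JW_2=(E_2-E_1)z^R
\end{equation}
we obtain
\begin{equation}
w_1^\#w_1\equiv w_2^\#w_2,\qquad W_1^\#\equiv W_2^\#J\Theta J .
\label{eq:cong}
\end{equation}
The matrix $M^\#$ consists of the first $n-j$ columns of $W_1^\#$ and the last $j$ columns of $W_2^\#$. Therefore
\begin{equation}
M^\#\equiv W_2^\#\begin{pmatrix}\Theta_{++}&0\\-\Theta_{-+}&1\end{pmatrix},
\qquad m^\#\equiv w_2^\#\theta .
\label{eq:msharp}
\end{equation}

Consider the polynomial
\begin{equation}
f=w_1w_2\,(m^\#)^2-w_1^\#w_2^\#\,\tilde m^2 .
\end{equation}
By Eqs.~\eqref{eq:m}, \eqref{eq:cong} and \eqref{eq:msharp},
\begin{equation}
f\equiv\theta^2w_1w_2^\#\left(w_2w_2^\#-w_1w_1^\#\right)\equiv0 ,
\end{equation}
so $f$ has a zero of order at least $R$ at the origin. On the circle, the operation $\#$ preserves moduli, and by Eq.~\eqref{eq:dominate} the first term of $f$ is strictly larger in modulus than the second. By Rouch\'e's theorem, $f$ has as many zeros in the disk as $w_1w_2(m^\#)^2$. The factors $w_1$ and $w_2$ have none, and $m^\#$ has $\wind m^\#=nR-N$. We conclude that
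\begin{equation}
2(nR-N)\ge R .
\label{eq:upper}
\end{equation}
The reference energies can be taken arbitrarily close to the band edges, so this bounds the number of edge states in the whole gap. This is the upper bound in Eq.~\eqref{eq:max}.

\section{\label{sec:models}1D Lattice Models}

We first evaluate $\gamma(E)$ for two solvable chains and compare it with the invariant of Ref.~\cite{mmh}, which we denote by $\gamma_0$. We then construct the models that saturate the bound.

\subsection{Dimer SSH}

For the fully dimerized SSH chain and $0<|E|<1$, Eq.~\eqref{eq:psi} holds with
\begin{equation}
H=\begin{pmatrix}0&z\\z^{-1}&0\end{pmatrix},\qquad
\Psi=\begin{pmatrix}1&-z/E\\0&1\end{pmatrix},
\end{equation}
and $G^{-1}=\diag[-E,(1-E^2)/E]$. The lower band has $U=(-z,1)^{\mathsf T}/\sqrt2$ and $Z=\pi$.

For $E<0$ we have $W_-\propto(0,1)$. Our gauge condition then makes the last component real, and $\gamma(E)=\gamma_0=1$. For $E>0$ we have $W_-\propto(1,-z/E)$, so that $D_E\propto z$ and $\gamma(E)=-1$. Equation~\eqref{eq:count} gives the single edge state at $E=0$.

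\subsection{\label{sec:ssh4}SSH$_4$ Model with Long-Range Hopping}

The two invariants differ once several bonds cross the boundary. We add three intercell bonds of unit strength to the SSH$_4$ chain with sites A, B, C, D and real hoppings $t_1,\dots,t_4$:
\begin{equation}
H=\begin{pmatrix}
0&t_1+z^{-1}&0&t_4z\\
t_1+z&0&t_2+z^{-1}&0\\
0&t_2+z&0&t_3+z\\
t_4z^{-1}&0&t_3+z^{-1}&0
\end{pmatrix}.
\end{equation}
This model is chiral and time-reversal symmetric.

At $t_i=0$ it splits into the four-site molecules A$_{x-1}$--B$_x$--C$_{x+1}$--D$_x$. In other words, $H=\Delta H_0\Delta^\dagger$, where $\Delta=\diag(z^{-1},1,z,1)$ and $H_0$ is the Hamiltonian of one molecule. The bands are flat, with energies $\pm(\sqrt5\pm1)/2$. The Bloch vectors are $\Delta v$, where the eigenvectors $v$ of $H_0$ are real and have $v_D\neq0$, so they are already in the gauge of Ref.~\cite{mmh}. Each band has Zak phase $2\pi(v_C^2-v_A^2)$. By chiral symmetry, the two lower bands together have weight $\frac12$ on each site. Hence
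\begin{equation}
\gamma_0=0 .
\end{equation}

The boundary, however, leaves the fragments C$_0$ and B$_0$--C$_1$--D$_0$. They carry four edge states, with energies $-\sqrt2$, $0$, $0$ and $\sqrt2$. For small $t_i$ these states remain in their gaps, while $\gamma_0$ stays zero because it is continuous and quantized. Thus $\gamma_0$ misses four edge states on an open set of parameters.

To evaluate $\gamma(E)$ at $t_i=0$, we apply Gaussian elimination to $H_0-E$ in the order C, B, D, A, for $E\ne0,\pm1,\pm\sqrt2$ in a gap. This gives $H_0-E=L^\dagger\diag(p_s)L$, with $L$ unit upper triangular in that order. The first and last pivots are
\begin{equation}
p_C=-E,\qquad p_A=\frac{E^4-3E^2+1}{E(2-E^2)} .
\end{equation}
The matrix $\Delta L\Delta^\dagger$ is a polynomial with unit determinant, and it equals $W$ up to a rescaling and reordering of its rows. The block $W_-$ consists of the rows with negative pivots. It follows that
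\begin{equation}
\wind D_E=[\,p_C<0\,]-[\,p_A<0\,],
\end{equation}
where a bracket is 1 if its condition holds and 0 otherwise. Inside the gaps, this increases by 1 at $E=\pm\sqrt2$ and by 2 at $E=0$. All four edge states are counted.

\subsection{\label{sec:two}Extended Two-Band Model}

We now construct a two-band chain with $R+\lfloor R/2\rfloor$ edge states. Let $a$ and $b$ be real polynomials of degree at most $2R$, without zeros in $|z|\le1$, such that
\begin{equation}
aa^\#\equiv bb^\# .
\label{eq:ab}
\end{equation}
Here $n=2$, so $a^\#(z)=z^{2R}a(1/z)$. Condition \eqref{eq:ab} says that $|b|^2-|a|^2$ contains only the powers $z^l$ with $|l|\le R$. The Hamiltonian
\begin{equation}
H=\begin{pmatrix}0&\bar q\\q&h\end{pmatrix},\quad
q=z^{-R}a,\quad h=1+|b|^2-|a|^2 ,
\label{eq:two}
\end{equation}
therefore has range at most $R$. It is an extended SSH chain with a potential and additional hoppings on the B sublattice. Since $\det H=-|a|^2<0$ and $\det(H-1)=-|b|^2<0$, the interval $[0,1]$ lies in the gap.

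\subsubsection{Counting the Edge States}

There are $R$ edge states at $E=0$, namely $(z^l/a,0)^{\mathsf T}$ with $0\le l<R$. For $0<E\le1$, we eliminate the A sublattice. The edge states then correspond to the null vectors of
\begin{equation}
\Sigma(E)=T_h-E+T_qT_q^\dagger/E .
\end{equation}
The operator $T_q$ is onto, because $T_q(z^R\psi/a)=\psi$. Hence $\Sigma(E)$ is strictly positive for small $E$. Moreover, $\Sigma(E)$ differs by a finite-rank operator from the Toeplitz operator of the positive function $-\det(H-E)/E$, so its non-positive spectrum is discrete. Each negative eigenvalue of $\Sigma(1)$ must therefore have passed through zero, and contributes an edge state with $0<E<1$.

For a trial state $\psi=F/b$, where $F$ is a polynomial of degree less than $R$, Eq.~\eqref{eq:hankel} gives
\begin{equation}
\begin{split}
\braket{\psi|\Sigma(1)|\psi}&=\|b\psi\|^2-\|(1-P_+)z^{-R}a^\#\psi\|^2\\
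&=\|F\|^2-\|XF\|^2 .
\end{split}
\end{equation}
Here $X$ is the $R\times R$ lower triangular Toeplitz matrix formed from the Taylor coefficients of $a^\#/b$. By the variational principle, it is enough to choose $a$ and $b$ such that $X$ has $\lfloor R/2\rfloor$ singular values larger than one.

\subsubsection{Choice of the Hoppings}

Let $s(z)=(1-z^{2R})/(1+z)$ and $0<\rho<1$. Let $g$ be the Taylor polynomial of order $R-1$ of $s(z)\sqrt{(1+\rho z)(\rho+z)}$. As $\rho\to1$ we have $g\to1$, so we can fix $\rho$ such that $g$ has no zeros in $|z|\le1$. We set
\begin{equation}
a_0=g-g^\#,\qquad b_0=(1+\rho z)s .
\end{equation}
Neither polynomial vanishes in the open disk. For $a_0$, this holds because $g^\#/g$ has modulus one on the circle and vanishes at the origin, so that $|g^\#/g|<1$ inside. Since $g^\#\equiv0$, $a_0^\#=-a_0$ and $b_0^\#=-(\rho+z)s$, we find $a_0a_0^\#\equiv-g^2\equiv b_0b_0^\#$ and
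\begin{equation}
\frac{a_0^\#}{b_0}\equiv-\chi ,\qquad \chi(z)=\sqrt{\frac{\rho+z}{1+\rho z}} .
\end{equation}

Let $X_0$ be the corresponding Toeplitz matrix. The function $\chi$ is analytic outside the cut $[-1/\rho,-\rho]$ and satisfies $\chi(z)\chi(1/z)=1$. Cauchy's formula around the cut gives
\begin{equation}
\chi(z)=\frac1{\sqrt\rho}-\int_\rho^{1/\rho}\frac{d\mu(t)}{t+z},\quad
d\mu=\sqrt{\frac{t-\rho}{1-\rho t}}\,\frac{dt}{\pi}.
\end{equation}
The entries of $1-X_0X_0^{\mathsf T}$ are the coefficients of $z^l\zeta^{l'}$, with $0\le l,l'<R$, in
\begin{equation}
\begin{split}
\frac{1-\chi(z)\chi(\zeta)}{1-z\zeta}
&=\chi(\zeta)\,\frac{\chi(1/\zeta)-\chi(z)}{1-z\zeta}\\
&=\chi(\zeta)\int\frac{d\mu(t)}{(t+z)(1+t\zeta)} .
\end{split}
\end{equation}
Multiplication by $\chi(\zeta)$ acts as a triangular matrix with diagonal $\sqrt\rho$. The leading principal minor of size $\ell$ is thus
\begin{equation}
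\rho^{\ell/2}\det\left[\int t^{\,l'-l-1}d\mu(t)\right]_{l,l'=0}^{\ell-1}.
\end{equation}
Reversing the order of the rows turns this matrix into the positive definite moment matrix $\int t^{\,l+l'-\ell}d\mu$. The minor is therefore nonzero, with sign $(-1)^{\lfloor\ell/2\rfloor}$. The sequence of minors for $\ell=0,\dots,R$ changes sign $\lfloor R/2\rfloor$ times. By Jacobi's signature rule, $1-X_0X_0^{\mathsf T}$ has $\lfloor R/2\rfloor$ negative eigenvalues, as required.

It remains to move the zeros of $a_0$ and $b_0$ off the circle. For $\epsilon>0$, the Fej\'er--Riesz theorem gives real polynomials $a$ and $b$ of degree at most $2R$, without zeros in $|z|\le1$ and positive at the origin, with
\begin{equation}
|a|^2=|a_0|^2+\epsilon,\qquad |b|^2=|b_0|^2+\epsilon
\end{equation}
on the circle. They satisfy Eq.~\eqref{eq:ab}, because $|b|^2-|a|^2$ is unchanged. A polynomial that is positive at the origin and has no zeros in the open disk is determined by its modulus on the circle. By Hurwitz's theorem, it follows that $a\to a_0$ and $b\to b_0$ as $\epsilon\to0$, and so $X\to X_0$. For small $\epsilon$, the chain \eqref{eq:two} has at least $\lfloor3R/2\rfloor$ edge states, and by Eq.~\eqref{eq:upper} it has exactly this number.

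\subsubsection{An Example with Three Edge States}

For $R=2$, an explicit solution of Eq.~\eqref{eq:ab} is
\begin{equation}
\begin{split}
100\,a&=18-16z^4,\\
100\,b&=36+72z+61z^2+16z^3-8z^4 .
\end{split}
\end{equation}
Two steps of the Schur--Cohn test reduce $b$ to $308+680z+671z^2+288z^3$ and then to $2980+4048z+2707z^2$. The complex conjugate roots of this quadratic lie outside the unit circle, so $b$ has no zeros in $|z|\le1$. The matrix elements are exactly
\begin{equation}
\begin{split}
q&=0.18\,e^{2ik}-0.16\,e^{-2ik},\\
h&=1.9941+1.5664\cos k+0.572\cos2k .
\end{split}
\end{equation}
Here $a^\#/b\equiv-\frac49(1-2z)$, and the largest singular value of $X$ is $\frac49(1+\sqrt2)>1$. This chain has three edge states on one boundary, two at $E=0$ and one with $0<E<1$.

In the gauge where the last component of both Bloch vectors is real and positive, the two Zak phases add up to $2\pi\wind H_{12}$. In any fixed orbital basis, this winding number is at most $R$ in modulus. It cannot account for the additional states.

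\subsection{\label{sec:multi}Multiband Models}

To complete the proof of Eq.~\eqref{eq:max}, we show that one additional band can produce $R$ additional edge states without increasing the range. The new orbital has a very high energy. We couple it so that its effect cancels in the bulk but leaves a potential of rank $R$ attached to the boundary.

Suppose that $[E_1,E_2]$ lies in the gap of $H$ and that $T$ has $N$ eigenvalues in $(E_1,E_2)$. Let $E_0$ be the midpoint of this interval. We choose $R$ distinct points $z_i$ on the circle, and at each a normalized eigenvector $u_i$ of $H(z_i)$ with energy $\varepsilon_i$ below the gap. For $0<r<1$, let $d(z)=\prod_i(z-rz_i)$. Let $\beta(z)$ be the row vector of polynomials of degree less than $R$ with
\begin{equation}
\beta(rz_i)=\sqrt{E_0-\varepsilon_i}\;u_i^\dagger .
\end{equation}
The Hamiltonian
\begin{equation}
H'=\begin{pmatrix}H+\beta^\dagger\beta&\Lambda\beta^\dagger d\\ \Lambda\bar d\beta&\Lambda^2|d|^2\end{pmatrix}
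\end{equation}
has $n+1$ bands and range at most $R$.

We first let $\Lambda\to\infty$ at fixed $r$. In the bulk, eliminating the new orbital from $H'-E$ leaves $H-E+O(\Lambda^{-2})$, uniformly in $k$ and in $E\in[E_1,E_2]$. For large $\Lambda$, this interval therefore lies in a gap of $H'$ with $j$ bands below it.

In the semi-infinite chain, the same elimination at a complex energy $\lambda$ leaves
\begin{equation}
T-\lambda+T_\beta^\dagger\left[1-T_d\left(T_d^\dagger T_d-\lambda/\Lambda^2\right)^{-1}T_d^\dagger\right]T_\beta .
\end{equation}
The square bracket converges in norm to the projector $P_d$ on the orthogonal complement of $d\,\mathcal H_1$. The blocks of the resolvent that involve the new orbital are $O(\Lambda^{-1})$. Hence
\begin{equation}
(T_{H'}-\lambda)^{-1}\to(T+V-\lambda)^{-1}\oplus0,\quad V=T_\beta^\dagger P_dT_\beta ,
\label{eq:resolvent}
\end{equation}
in norm, uniformly on compact sets that avoid the spectrum of $T+V$. Contour integration shows that, for large $\Lambda$, $T_{H'}$ has at least as many eigenvalues in $(E_1,E_2)$ as $T+V$.

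We now examine $V$ as $r\to1$. The range of $P_d$ is spanned by the normalized wave packets
\begin{equation}
\kappa_i(z)=\frac{\sqrt{1-r^2}}{1-r\bar z_iz},
\end{equation}
since $\braket{\kappa_i|\psi}=\sqrt{1-r^2}\,\psi(rz_i)$. The same formula gives $T_\beta^\dagger\kappa_i=\sqrt{E_0-\varepsilon_i}\,\phi_i$, where $\phi_i=u_i\kappa_i$. The overlaps between different $\kappa_i$ tend to zero, so
\begin{equation}
\Big\|V-\sum_i(E_0-\varepsilon_i)\ket{\phi_i}\bra{\phi_i}\Big\|\to0 .
\end{equation}
The weight $|\kappa_i|^2$ is a Poisson kernel that concentrates at $z_i$. Therefore $\|(T-\varepsilon_i)\phi_i\|\le\|(H-\varepsilon_i)\phi_i\|\to0$, and
\begin{equation}
\|(T+V-E_0)\phi_i\|\to0 .
\end{equation}
Each wave packet is lifted from the bands to the middle of the interval.

The $\phi_i$ also tend weakly to zero. They become orthogonal to the $N$ original edge states, and $V$ applied to those states tends to zero. For $r$ close to one, the original edge states and the $\phi_i$ thus span a space of dimension $N+R$ on which
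\begin{equation}
\|(T+V-E_0)\psi\|<\tfrac12(E_2-E_1)\|\psi\|
\end{equation}
for $\psi\neq0$. Since $V$ has finite rank, the spectrum of $T+V$ in the gap is discrete. By the spectral theorem, it contains at least $N+R$ eigenvalues in $(E_1,E_2)$. Fixing such an $r$ and then taking $\Lambda$ large gives the same number for $T_{H'}$.

Applying this construction to $-H$ adds a band below the gap instead. We start from the chain of Sec.~\ref{sec:two} and add $n-j-1$ bands above the gap and $j-1$ bands below it. The result has $n$ bands, $j$ of them below the gap, and at least
\begin{equation}
\left\lfloor\tfrac32R\right\rfloor+(n-2)R=\left\lfloor\left(n-\tfrac12\right)R\right\rfloor
\end{equation}
edge states in that gap. With Eq.~\eqref{eq:upper}, this proves Eq.~\eqref{eq:max}.

\subsection{Robustness of Edge States to Disorder}

The left edge states of the nearest-neighbor SSH$_4$ chain vanish on the D sites and are insensitive to disorder there \cite{mmh}. This property has a counterpart for every edge state considered here. The argument is the matrix version of the one behind Coburn's lemma for scalar Toeplitz operators \cite{bs}.

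Let $\psi$ be an edge state with energy $E$. The function $p=(H-E)\psi$ contains only the powers $z^{-R},\dots,z^{-1}$, and it is nonzero because $H-E$ is invertible. The scalar function $p^\dagger\psi=\psi^\dagger(H-E)\psi$ is real and contains only positive powers of $z$, so it vanishes. Its Fourier coefficients give
\begin{equation}
\braket{p_x|\psi}=0,\qquad p_x=P_+z^xp ,
\end{equation}
for all $x$. The edge state is orthogonal to all translates of one orbital that extends over at most $R$ cells. Consequently, any bounded Hermitian disorder of the form
\begin{equation}
V_{\rm dis}=\sum_{x,y}v_{xy}\ket{p_x}\bra{p_y}
\end{equation}
leaves $\psi$ an exact eigenstate with energy $E$, whatever its strength. For the nearest-neighbor SSH$_4$ chain, the orbitals $p_x$ are the D sites.

\section{Conclusion}

We have shown that the unwrapped Wilson line counts the edge states of every Hermitian finite-range chain, provided that its gauge is fixed by the block $W_-$ of the Wiener--Hopf factor. This gauge is never singular at a reference energy, and it removes the integer ambiguity between the Zak phase and the boundary charge for multichannel chains. It covers the multiband models with long-range hopping, for which making the last component real can give the wrong count.

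The same invariant shows that a gap holds at most $\lfloor(n-\frac12)R\rfloor$ edge states per boundary, and the models of Secs.~\ref{sec:two} and \ref{sec:multi} reach this number in every case. Both results refer to a periodic chain cut between two cells, without an added surface potential. In the absence of symmetry, the states that are counted survive small perturbations but may merge into the bands under larger ones.

Summing over the gaps bounds the total number of edge states by $(n-1)\lfloor(n-\frac12)R\rfloor$. We have not shown that several gaps can be saturated at once, and the maximal total for $n\ge3$ remains open.

\begin{thebibliography}{99}

\bibitem{ryu} S. Ryu and Y. Hatsugai, Topological origin of zero-energy edge states in particle-hole symmetric systems, Phys. Rev. Lett. \textbf{89}, 077002 (2002).

\bibitem{thiang} G. C. Thiang, Topological edge states of 1D chains and index theory, arXiv:2303.09505.

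\bibitem{alase} A. Alase, E. Cobanera, G. Ortiz, and L. Viola, Wiener--Hopf factorization approach to a bulk-boundary correspondence and stability conditions for topological zero-energy modes, arXiv:2304.03524.

\bibitem{zak} J. Zak, Berry's phase for energy bands in solids, Phys. Rev. Lett. \textbf{62}, 2747 (1989).

\bibitem{vks} D. Vanderbilt and R. D. King-Smith, Electric polarization as a bulk quantity and its relation to surface charge, Phys. Rev. B \textbf{48}, 4442 (1993).

\bibitem{rhim17} J.-W. Rhim, J. Behrends, and J. H. Bardarson, Bulk-boundary correspondence from the intercellular Zak phase, Phys. Rev. B \textbf{95}, 035421 (2017).

\bibitem{mmh} R. Moola, A. Mckenna, and M. Hilke, Wilson line and disorder invariants of topological one-dimensional multiband models, arXiv:2507.01846.

\bibitem{plet} M. Pletyukhov, D. M. Kennes, J. Klinovaja, D. Loss, and H. Schoeller, Surface charge theorem and topological constraints for edge states: Analytical study of one-dimensional nearest-neighbor tight-binding models, Phys. Rev. B \textbf{101}, 165304 (2020), arXiv:1911.06886.

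\bibitem{anast} A. Anastasiadis, G. Styliaris, R. Chaunsali, G. Theocharis, and F. K. Diakonos, Bulk-edge correspondence in the trimer Su-Schrieffer-Heeger model, Phys. Rev. B \textbf{106}, 085109 (2022).

\bibitem{lee} C.-S. Lee, I.-F. Io, and H.-C. Kao, Winding number and Zak phase in multi-band SSH models, Chin. J. Phys. \textbf{78}, 96 (2022).

\bibitem{iakoub} I. Iakoub, N. Levasseur, K. Lionnet, and R. MacKenzie, Bulk-boundary correspondence in semi-infinite chains from sublattice zeros, arXiv:2608.01368.

\bibitem{dwivedi} V. Dwivedi and V. Chua, Of bulk and boundaries: Generalized transfer matrices for tight-binding models, Phys. Rev. B \textbf{93}, 134304 (2016).

\bibitem{genbloch} A. Alase, E. Cobanera, G. Ortiz, and L. Viola, Generalization of Bloch's theorem for arbitrary boundary conditions: Theory, Phys. Rev. B \textbf{96}, 195133 (2017).

\bibitem{rhim18} J.-W. Rhim, J. H. Bardarson, and R.-J. Slager, Unified bulk-boundary correspondence for band insulators, Phys. Rev. B \textbf{97}, 115143 (2018).

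\bibitem{muller} N. M\"uller, K. Piasotski, D. M. Kennes, H. Schoeller, and M. Pletyukhov, Universal properties of boundary and interface charges in multichannel one-dimensional models without symmetry constraints, arXiv:2107.10787.

\bibitem{mong} R. S. K. Mong and V. Shivamoggi, Edge states and the bulk-boundary correspondence in Dirac Hamiltonians, Phys. Rev. B \textbf{83}, 125109 (2011).

\bibitem{bs} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed. (Springer, Berlin, 2006).

\bibitem{cg} K. F. Clancey and I. Gohberg, \emph{Factorization of Matrix Functions and Singular Integral Operators} (Birkh\"auser, Basel, 1981).

\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, Berlin, 1985), Sec.~19.1.

\bibitem{ad} D. Z. Arov and H. Dym, \emph{$J$-Contractive Matrix Valued Functions and Related Topics} (Cambridge University Press, Cambridge, 2008).

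\end{thebibliography}

\end{document}
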